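\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\noindent{\bf #1}\ }
\newcommand{\qed}{\ $\blacksquare$\vskip.3cm}

\title{On the projections of convex bodies ---\\
reverse affine inequalities with sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\R^d$ be a convex body, and $\Pi K$ its projection body. By
Zhang's inequality, $|K|^{d-1}|(\Pi K)^*|$ is minimal exactly for simplices.
Suppose that it exceeds its minimum by a factor at most $1+\eps$. We prove
that the Banach-Mazur distance of $K$ from a simplex is at most
$1+Cd\,\eps^{1/(d-1)}$, with an absolute constant $C$. Both the exponent and
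the factor $d$ are optimal. This settles a conjecture going back to
B\"or\"oczky, whose planar case is due to B\"or\"oczky, Makai, Meyer and
Reisner. For $\eps\le c^d$ the factor $d$ can be omitted, and $K$ lies in a
simplex of volume at most $(1+\eps+C^d\eps^2)|K|$, where the coefficient $1$
of $\eps$ is optimal. We also treat projections of every dimension
$1\le k\le d-1$. For given volume, simplices are strict local maximizers of the
$k$-th affine quermassintegral, and so are parallelotopes among $o$-symmetric
bodies. The exact stability exponent is $1/k$. Combined with recent theorems,
this gives sharp global stability of Makai's inequality, and of the
$o$-symmetric Zhang inequality.
\end{abstract}

\section{Notations}

Throughout, $d\ge2$. The origin is $o$, the Euclidean norm is $\|\cdot\|$,
and $B$ is the unit ball, of volume $\kappa_d$. The volume of a convex set in
its affine hull is $|\cdot|$. For a convex body $K\subset\R^d$, its support
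function, surface area and surface area measure are $h_K$, $S(K)$ and $S_K$.
If $o\in{\rm int}\,K$, then $K^*$ is its polar and $\|\cdot\|_K$ its gauge.
The orthogonal projection to a subspace $F$ is $\pi_F$. The {\it projection
body} $\Pi K$ is given by
$$
h_{\Pi K}(u)=|\pi_{u^\perp}K|=\frac12\int|\ip uv|\,dS_K(v),\qquad \|u\|=1 .
$$

For convex bodies $K,L$, the {\it Banach-Mazur distance} $\delta_{BM}(K,L)$ is
the least $\lambda\ge1$ such that $L'\subset K\subset\lambda L'+x$ for some
affine image $L'$ of $L$ and some $x$. We denote by ${\rm vr}(K,L)$ the least
value of $|L'|/|K|$ for affine images $L'\supset K$ of $L$. Thus
${\rm vr}(K,L)\le\delta_{BM}(K,L)^d$.

Let $T$ be a regular simplex and $P$ a cube, both circumscribed about $B$. The
letter $R$ stands for either of them. Its facets are $R_i$. The outer unit
normal $u_i$ of $R_i$ is also the centroid of $R_i$. We have
$B/d\subset{\rm conv}\{u_i\}\subset R\subset dB$ and $S(R)=d|R|$. For $T$ the
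indices are $0,\dots,d$, and $\ip{u_i}{u_j}=-1/d$ for $i\ne j$.

The letters $c,C$ denote positive absolute constants, which may change from
line to line. We write
$$
X\lesssim Y\quad\text{(or $Y\gtrsim X$)}\qquad\text{for}\qquad X\le C^d\,Y .
$$
For example, $|T|=d^{d/2}(d+1)^{(d+1)/2}/d!\lesssim1$.

\section{Introduction}

{\bf Generalities.}
For $1\le k\le d-1$ let
$$
I_k(K):=|K|^k\int_{G(d,k)}|\pi_FK|^{-d}\,dF ,
$$
where $dF$ is the Haar probability measure on the Grassmannian. Up to a
constant, the $(-1/d)$-th power of this integral is Lutwak's {\it affine
quermassintegral} \cite{Lu}. Grinberg \cite{Gr} showed that $I_k$ is affine
invariant. The two extreme cases are
$$
\kappa_dI_1(K)=|K|\,|(K-K)^*|,\qquad
\kappa_dI_{d-1}(K)=|K|^{d-1}|(\Pi K)^*| .
$$
So, for $o$-symmetric $K$, the quantity $I_1$ is a multiple of the volume
product $|K|\,|K^*|$. Milman-Yehudayoff \cite{MY} proved that ellipsoids
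maximize every $I_k$. We are concerned with the minimum.

{\bf Lower bound, $k=1$.}
Proofs of Mahler's conjectures on the volume product are given in the recent
preprints \cite{O1}, \cite{O2}. Makai \cite{Ma} conjectured that
\begin{equation}\label{makai}
|K|\cdot|((K-K)/2)^*|\ge (d+1)2^d/d! ,
\end{equation}
the planar case being a theorem of Eggleston \cite{E}. Lian-Xue \cite{LX}
derived from \cite{O1} that {\it \eqref{makai} holds for all convex bodies,
with equality exactly for simplices}.

{\bf Lower bound, $k=d-1$.}
Another extension of Eggleston's theorem is Zhang's inequality \cite{Z}:
\begin{equation}\label{zhang}
|K|^{d-1}|(\Pi K)^*|\ge\binom{2d}{d}d^{-d},
\end{equation}
{\it with equality exactly for simplices}. Very recently Li-Huang \cite{LH}
showed that {\it among $o$-symmetric bodies the left hand side is minimal
exactly for parallelotopes}. Its value for these is $2^d/d!$.

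{\bf Global stability results.}
B\"or\"oczky \cite{Bo}, Theorem 3, proved that a relative deficit $\eps$ in
\eqref{zhang} forces $\delta_{BM}(K,T)\le1+{\rm const}_d\,\eps^{1/d}$. His
Example 19 shows that the exponent cannot exceed $1/(d-1)$. The conjecture
that $1/(d-1)$ is the true exponent is discussed by
B\"or\"oczky-Makai-Meyer-Reisner \cite{BMMR}, \S2, who proved it for $d=2$, in
the form $\delta_{BM}(K,T)\le1+87\eps$ (their Theorem 6). For related results
on the reverse isoperimetric inequality see B\"or\"oczky-Hug \cite{BH}, and
for inequalities of Rogers-Shephard type see \cite{Bo}, \cite{BGG}.

Our Theorem~\ref{main} proves the conjecture for all $d$. It also determines
the order of the constant as a function of $d$, and gives linear stability in
volume, with the exact coefficient.

{\bf Local stability results.}
Nazarov-Petrov-Ryabogin-Zvavitch \cite{NPRZ} and Kim-Reisner \cite{KR} showed
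that the volume product has a strict local minimum at the cube (among
$o$-symmetric bodies), and at the simplex, respectively. Our
Theorem~\ref{local} gives such a result for every $I_k$, with the sharp
exponent. For $k=1$ and the cube, its Banach-Mazur part is the result of
\cite{NPRZ}. For $2\le k\le d-2$ our result is only local: we do not decide
whether simplices minimize $I_k$ globally.

{\bf Methods.}
We start from a form of the covariogram proof of \eqref{zhang}, cf.\
Gardner-Zhang \cite{GZ}. It shows that for a nearly extremal $K$ most
intersections $K\cap(K-u)$ are nearly homothetic to $K$. The exact form of
this property characterizes simplices, by Rogers-Shephard \cite{RS}. We make
this quantitative by showing that quadratic functions are nearly affine with
respect to $S_K$. Once $K$ is close to a simplex, we compare it with a
circumscribed simplex of least volume, a normalization in the spirit of
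\cite{NPRZ}, \cite{KR}. The main point is then that the projections lose more
than their share of the volume.

\section{Main statements}

\begin{Thm}\label{main}
There are absolute constants $c,C>0$ with the following property. Let
$K\subset\R^d$ be a convex body, and let
\begin{equation}\label{hyp}
|K|^{d-1}|(\Pi K)^*|\le(1+\eps)\binom{2d}{d}d^{-d},
\qquad\text{where }\eps>0 .
\end{equation}
Then
$$
\delta_{BM}(K,T)\le1+Cd\,\eps^{1/(d-1)} .
$$
If $\eps\le c^d$, then
$$
\delta_{BM}(K,T)\le1+C\eps^{1/(d-1)}
\qquad\text{and}\qquad
{\rm vr}(K,T)\le1+\eps+C^d\eps^2 .
$$
\end{Thm}

\begin{Thm}\label{local}
Let $1\le k\le d-1$. Let either $R=T$, and $K\subset\R^d$ be a convex body, or
$R=P$, and $K\subset\R^d$ be an $o$-symmetric convex body. There is
$\gamma_d>0$ such that $\delta_{BM}(K,R)\le1+\gamma_d$ implies
$$
I_k(K)/I_k(R)\ge1+\gamma_d\,(\delta_{BM}(K,R)-1)^k .
$$
Moreover, as $\delta_{BM}(K,R)\to1$,
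$$
I_k(K)/I_k(R)\ge1+\Bigl(\frac k{d-1}-o(1)\Bigr)({\rm vr}(K,R)-1) .
$$
\end{Thm}

The proofs of these two theorems use only published results. The next two
statements use, in addition, the results of the preprints \cite{LX} (hence
\cite{O1}) and \cite{LH}, respectively, as quoted in \S2. For $d=2$ they
correspond to Theorems 6 and 1 of \cite{BMMR}.

\begin{Cor}\label{cormakai}
If $K\subset\R^d$ is a convex body and
$|K|\cdot|((K-K)/2)^*|\le(1+\eps)(d+1)2^d/d!$, then
$\delta_{BM}(K,T)\le1+{\rm const}_d\,\eps$. As $\eps\to0$, we have
${\rm vr}(K,T)\le1+(d-1+o(1))\eps$.
\end{Cor}

\begin{Cor}\label{corsym}
If $K\subset\R^d$ is an $o$-symmetric convex body and
$|K|^{d-1}|(\Pi K)^*|\le(1+\eps)2^d/d!$, then
$\delta_{BM}(K,P)\le1+{\rm const}_d\,\eps^{1/(d-1)}$. As $\eps\to0$, we have
${\rm vr}(K,P)\le1+(1+o(1))\eps$.
\end{Cor}

{\bf Example.} We show that the above estimates are sharp. In parts 1 and 2
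the dimension is fixed and $t\to0^+$.

{\bf 1.} {\it The exponents} (cf.\ \cite{Bo}, Example 19). Let $\varrho$ be
the circumradius of $R$, and $K_t:=R\cap(1-t)\varrho B$. The set
$R\setminus K_t$ lies within distance $O(t)$ of the vertices. Hence
$|K_t|=|R|-O(t^d)$ and $I_k(K_t)/I_k(R)\le1+O(t^k)$. Suppose that
$AR+b\subset K_t$, with $A$ linear. Averaging $\|Ax+b\|^2$ over the vertices
$x$ of $R$, we get ${\rm tr}(A^{\top}A)\le d(1-t)^2$, so
$|\det A|\le(1-t)^d$. Comparing volumes, $\delta_{BM}(K_t,R)\ge1+t-O(t^2)$.

{\bf 2.} {\it The coefficients in the volume estimates.} Let $K_t$ be the
convex hull of $(1-t)R$ and the points $u_i$. It arises from $(1-t)R$ by
erecting a pyramid of height $t$ on each facet. So $|K_t|=(1-t)^{d-1}|R|$, and
$K_t\supset(1-t)R$ gives
$$
I_k(K_t)/I_k(R)\le(1-t)^{-k}=1+kt+O(t^2).
$$
Let $R'\supset K_t$ be an affine image of $R$ of least volume. From
$(1-t)R\subset R'$ and $|R'|\le|R|$ we get $R'\subset(1+O(t))R$. Hence the
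vertices of $(R')^*$ are $q_i=u_i+O(t)$. Also $\ip{q_i}{u_i}\le1$, because
$u_i\in R'$. Expanding the volume as a function of the $q_i$,
$$
|R'|=|R|-\sum_i|R_i|\,\ip{q_i-u_i}{u_i}+O(t^2)\ge|R|-O(t^2).
$$
Therefore ${\rm vr}(K_t,R)=1+(d-1)t+O(t^2)$.

{\bf 3.} {\it The factor $d$.} The cube satisfies \eqref{hyp} with
$\eps\le C^d$, so that $\eps^{1/(d-1)}$ is bounded. But
$\delta_{BM}(P,T)\ge d$, since a translate of $\lambda T$ contains $-T$ only
for $\lambda\ge d$.\qed

\section{Proof of Theorem~\ref{main}}

We begin with a normalization, which will be used in \S5 as well. We say that
$K$ is {\it in normal position} if $K\subset R$ and all $u_i$ belong to $K$.
The next lemma is well known, cf.\ Klee \cite{Kl}.

\begin{Lem}\label{position}
Let $K,R$ be as in Theorem~\ref{local}. After an affine transformation, $K$ is
in normal position and $|R|/|K|={\rm vr}(K,R)$.
\end{Lem}

\pf{Proof.} We may assume that $R$ has least volume among its affine images
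containing $K$. (If $K=-K\subset P+b$, then $K\subset P$. So for $R=P$ we
retain the $o$-symmetry.) Suppose $u_i\notin K$. By separation in the
hyperplane of $R_i$, there is a linear function $\ell$ with $\ell(u_i)>0$,
which is negative on $K\cap R_i$. For small $t>0$ we have
$\ip{u_i}x+t\ell(x)\le1$ on $K$. Let this inequality replace $\ip{u_i}x\le1$ in
the definition of $R$. For $R=P$ tilt the opposite facet symmetrically. Each
tilted facet changes the volume by $-t|R_i|\ell(u_i)+O(t^2)$, a
contradiction.\qed

Let $K$ be in normal position. Then $K\supset B/d$, so $\|\cdot\|_K$ is
$d$-Lipschitz. Let $\nu$ be the probability measure on $G(d,k)$ with density
proportional to $|\pi_FR|^{-d}$. We put
$$
V:=1-\frac{|K|}{|R|},\qquad
W:=1-\int\frac{|\pi_FK|}{|\pi_FR|}\,d\nu(F),\qquad
\delta:=\max_{x\in R}\|x\|_K-1 .
$$
Clearly $\delta_{BM}(K,R)\le1+\delta$, and Jensen's inequality gives
\begin{equation}\label{jensen}
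I_k(K)/I_k(R)\ge(1-V)^k(1-W)^{-d} .
\end{equation}

In the rest of this section $R=T$ and $k=d-1$. A quantity is called
{\it small} if it is at most $c^d$, for a sufficiently small absolute constant
$c$. To a convex body $K$ we associate the measure $\mu:=S_K/(d|K|)$. It
satisfies $\int v\,d\mu(v)=o$ and $\int h_K\,d\mu=1$. Minkowski's inequality
reads $\int h_L\,d\mu\ge(|L|/|K|)^{1/d}$. We write $\|\cdot\|_1$ for the norm
of $L^1(\mu)$. We will use three known results.

\begin{itemize}
\item[(A)] (Petty \cite{Pe}, Ball \cite{Ba}.) Let $K$ have least surface area
among its affine images of the same volume, and dilate it so that $S(K)=d|K|$.
Then $\mu$ is a probability measure, $\int v\otimes v\,d\mu={\rm Id}/d$, and
$|K|\le|T|$. The last statement is the reverse isoperimetric inequality.

\item[(B)] (Figalli-Maggi-Pratelli \cite{FMP}, Theorem 1.1.) If $L$ is a
convex body, $|L|=|K|$ and $\int h_L\,d\mu\le1+\eta$, then
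$\min_x|K\triangle(L+x)|\le Cd^{\,9}\sqrt\eta\,|K|$.

\item[(C)] (See e.g.\ \cite{BGVV}.) An even log-concave random variable $X$
satisfies $\E X^2\le2(\E|X|)^2$. An even log-concave probability density on
$\R^2$ with covariance ${\rm Id}$ is at most $Ce^{-c\|x\|}$.
\end{itemize}

\begin{Lem}\label{support}
In {\rm(B)} let $\eta\le1$, and let the minimum be attained at $x=o$. Then
$\|h_K-h_L\|_1\lesssim\sqrt\eta$.
\end{Lem}

\pf{Proof.} Let $M:=K\cap L$. By monotonicity of mixed volumes,
$\int h_M\,d\mu\ge|M|/|K|$. Hence
$\int(h_K-h_L)_+\,d\mu\le\int(h_K-h_M)\,d\mu\le|K\setminus L|/|K|
\lesssim\sqrt\eta$. It remains to note that $\int(h_L-h_K)\,d\mu\le\eta$.\qed

The next lemma is the global part of the proof. Its exponent is of no
importance. What matters is that the exponent does not depend on $d$, and that
the constant is only exponential in $d$.

\begin{Lem}\label{rough}
If \eqref{hyp} holds and $\eps$ is small, then
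${\rm vr}(K,T)-1\lesssim\eps^{1/16}$.
\end{Lem}

\pf{Proof.} We assume that $K$ is as in (A), and $o\in K$. Let $[f]$ be the
distance in $L^1(\mu)$ of $f$ from the space spanned by $h_K$ and the linear
functions. This is a seminorm.

{\bf 1.} {\it The functions $\ip u\cdot_+$ have small seminorm on average.}
For $u\in\R^d$ put
$$
N(u):=\int\ip uv_+\,d\mu(v),\qquad K_u:=K\cap(K-u),\qquad
r(u):=(|K_u|/|K|)^{1/d},
$$
with $r(u)=0$ if $K_u$ has no interior points. The unit ball of the norm $N$ is
$d|K|(\Pi K)^*$, and $N(u)\le\|u\|/(2\sqrt d)$ by (A). If $r(u)>0$, then
$h_{K_u}\le h_K-\ip u\cdot_+$, whence
\begin{equation}\label{mink}
r(u)\le\int h_{K_u}\,d\mu\le1-N(u).
\end{equation}
Fubini's theorem gives $\int r^d\,du=|K|$. By \eqref{hyp},
$$
\int(1-N)_+^d\,du=|\{N\le1\}|\Big/\binom{2d}d\le(1+\eps)|K| .
$$
Now let $u$ be uniformly distributed in $\sqrt d\,B$, which has volume at least
$1$. There $N\le1/2$. So $\Delta:=1-N-r$ satisfies
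$0\le\Delta\le2^{d-1}((1-N)^d-r^d)$. As $|K|\lesssim1$, we get
$\E\Delta(u)\lesssim\eps$.

Suppose $\Delta(u)\le1/4$. Then $r(u)\ge1/4$, and $L:=K_u/r(u)$ satisfies
$|L|=|K|$ and $\int h_L\,d\mu\le1+4\Delta(u)$. By Lemma~\ref{support},
$[h_{K_u}]\lesssim\sqrt{\Delta(u)}$. By \eqref{mink}, the non-negative function
$h_K-\ip u\cdot_+-h_{K_u}$ has integral at most $\Delta(u)$. Hence
$[\ip u\cdot_+]\lesssim\sqrt{\Delta(u)}$. For $\Delta(u)>1/4$ this holds as
well, since $[\ip u\cdot_+]\le N(u)\le1/2$. Therefore
\begin{equation}\label{plus}
\E\,[\ip u\cdot_+]\lesssim\sqrt\eps .
\end{equation}

{\bf 2.} {\it Quadratic functions are nearly affine.}
For unit vectors $v,y$, comparison with a Gaussian vector shows that
$$
\E\ip uv_+=a_d,\qquad \E\,\ip uy^2\ip uv_+=b_d\,(1+\ip vy^2),
$$
where $a_d,b_d\ge c$ depend only on $d$. Let $f_{ij}(v):=v_iv_j$. Since
$\ip uy^2\le d$, \eqref{plus} and polarization give $[1]\lesssim\sqrt\eps$ and
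$[f_{ij}]\lesssim\sqrt\eps$.

If $\|f-ah_K-\ell\|_1\le\eta$, with $\ell$ linear, then
$|a-\int f\,d\mu|\le\eta$. So we may replace $a$ by $\int f\,d\mu$, at the cost
of doubling $\eta$. We apply this to $f=1$ and to $f=f_{ij}$, and eliminate
$h_K$. It follows that $f_{ij}$ has distance $\lesssim\sqrt\eps$ from the
affine functions. The operator
$$
Qf(w):=\int(1+d\ip vw)f(v)\,d\mu(v)
$$
fixes the affine functions by (A), and its norm on $L^1(\mu)$ is at most $d+1$.
Thus $\|Qf_{ij}-f_{ij}\|_1\lesssim\sqrt\eps$.

Let $\rho(t):=(1+dt)^2(1-t)$, which is non-negative on $[-1,1]$. For a unit
vector $w$, the function $g(v):=(1+d\ip vw)(1-\ip vw)$ vanishes at $w$. It
differs from $-d\sum w_iw_jf_{ij}$ by an affine function. Hence
$$
\int\rho(\ip vw)\,d\mu(v)=Qg(w)-g(w)
=-d\sum_{i,j}w_iw_j\,(Qf_{ij}-f_{ij})(w),
$$
and so
\begin{equation}\label{twopoint}
\iint\rho(\ip vw)\,d\mu(v)\,d\mu(w)\lesssim\sqrt\eps .
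\end{equation}

{\bf 3.} {\it The measure $\mu$ is concentrated near the normals of a regular
simplex.} For a unit vector $v$ let
$\hat v:=(1,\sqrt d\,v)/\sqrt{d+1}\in\R^{d+1}$. These are unit vectors, and
$\int\hat v\otimes\hat v\,d\mu={\rm Id}/(d+1)$. Take independent
$w_0,\dots,w_d$ with distribution $\mu$. Then
$D:=\det(\hat w_0,\dots,\hat w_d)^2\in[0,1]$ has mean
$p:=(d+1)!/(d+1)^{d+1}\gtrsim1$. So $D\ge p/2$ with probability at least $p/2$.
By \eqref{twopoint}, we can fix $w_0,\dots,w_d$ so that $D\ge p/2$ and
\begin{equation}\label{tuple}
\sum_{i<j}\rho(\ip{w_i}{w_j})+\sum_i\int\rho(\ip v{w_i})\,d\mu(v)
\lesssim\sqrt\eps .
\end{equation}
For $i\ne j$ we have
$D\le1-\ip{\hat w_i}{\hat w_j}^2\le2(1-\ip{w_i}{w_j})$. Thus \eqref{tuple}
implies
\begin{equation}\label{gram}
|1+d\ip{w_i}{w_j}|\lesssim\eps^{1/4}\qquad(i\ne j).
\end{equation}
In particular, the Gram matrix of the $\hat w_i$ has all eigenvalues at least
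$1/2$. So every unit vector $v$ satisfies
$\sum_i(1+d\ip v{w_i})^2\ge(d+1)^2/2\ge2$, and therefore
$$
\min_i\|v-w_i\|^2=2\min_i(1-\ip v{w_i})\le\sum_i\rho(\ip v{w_i}).
$$
By \eqref{tuple}, $\int\min_i\|v-w_i\|\,d\mu(v)\lesssim\eps^{1/4}$.

For positive semidefinite matrices we have
$\|\sqrt G-\sqrt{G'}\|\le\|G-G'\|^{1/2}$ in the operator norm. Apply this to
the Gram matrices of $w_1,\dots,w_d$ and of $u_1,\dots,u_d$. By \eqref{gram},
after an orthogonal transformation of $T$ we have
$\|w_i-u_i\|\lesssim\eps^{1/8}$ for $i\ge1$. The same holds for $i=0$, since
$\sum u_i=o$ and $\|\sum w_i\|^2\lesssim\eps^{1/4}$. As $h_T$ is $d$-Lipschitz
and $h_T(u_i)=1$, we conclude that
$$
\int h_T\,d\mu\le1+C^d\eps^{1/8}.
$$

{\bf 4.} Since $|K|\le|T|$, the last inequality also holds for the homothetic
copy $T'$ of $T$ with $|T'|=|K|$. By (B), after a translation of $T'$,
$$
\beta:=|K\triangle T'|/|K|\lesssim\eps^{1/16}.
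$$
Let $x_0,\dots,x_d$ be the barycentric coordinates with respect to $T'$.
Suppose that $y\in K$ and $y_i\le-s$, where $0<s\le1$. The set
$\{x\in K\cap T':x_i<s\}$ has volume at least $(s-\beta)|K|$. The map
$x\mapsto(x+y)/2$ sends it into $K\setminus T'$. Hence
$s\le s_0:=(2^d+1)\beta$. As $s_0<1$, the body $K$ lies in the simplex
$\{x:x_i\ge-s_0\text{ for all }i\}$, of volume $(1+(d+1)s_0)^d|K|$.\qed

By \eqref{jensen}, the relative loss $W$ of the projections has to exceed
$(1-1/d)V$. We show that it is essentially at least $V$.

\begin{Lem}\label{share}
Let $K$ be in normal position, and let $V$ be small. Then
$$
1-W\le(1+C^dV^2)(1-V).
$$
\end{Lem}

\pf{Proof.} We view $\nu$ as an even measure on the unit sphere, and define an
$o$-symmetric convex body $Z$ by
$$
h_Z(q):=\frac{d|T|}2\int\frac{|\ip qu|}{|\pi_{u^\perp}T|}\,d\nu(u).
\qquad\text{Then}\qquad 1-W=\frac1{d|T|}\int h_Z\,dS_K .
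$$
So it suffices to prove $h_Z\le(1+C^dV^2)h_K$, that is,
\begin{equation}\label{goal}
h_Z(q)\le1+C^dV^2\qquad\text{for all }q\in K^* .
\end{equation}
Taking $K=T$ in the formula for $W$, and using symmetry, we see that
$h_Z(u_i)=1$. In polar coordinates, $h_Z(q)=\E|\ip qU|$, where $U$ is uniformly
distributed in a dilate of $(\Pi T)^*$. By symmetry the covariance of $U$ is
$\tau^2{\rm Id}$, and $1\le\tau\le\sqrt2$ by (C). Hence
$Z\subset T\cap\sqrt2B$.

Let $q\in K^*$ with $h_Z(q)>1$, and choose $z\in Z$ with $\ip qz>1$. Write
$q=\sum\lambda_iu_i$, with $\sum\lambda_i=1$. The condition $\ip q{u_i}\le1$
means that $\lambda_i\le1$. The numbers $y_i:=1-\ip{u_i}z$ are non-negative,
and
$$
\sum y_i=d+1,\qquad\sum\lambda_iy_i=1-\ip qz<0 .
$$
Let $y_0$ be the least of them. For $i\ge1$ we have
$2y_i\ge y_0+y_i\ge2-\sqrt2\,\|u_0+u_i\|\ge1/d$. Moreover,
$\sum(1-y_i)^2=(1+1/d)\|z\|^2\le3$, so at most twelve of the $y_i$ are less
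than $1/2$. Thus $y_1\cdots y_d\gtrsim1$.

For $x$ uniformly distributed in $T$, the vector $(1-\ip{u_i}x)_i$ has the
distribution of a positive random multiple of $(\xi_0,\dots,\xi_d)$, where the
$\xi_i$ are independent standard exponential variables. The half-space
$\ip qx>1$ misses $K$. Hence
$$
V\ge\mathbb P\Bigl(\sum\lambda_i\xi_i<0\Bigr).
$$
Let $b:=\min\{1,\frac12\sum_{i\ge1}|\lambda_i|y_i\}$. Consider the box given by
$\xi_0\in[y_0,y_0+b]$ and, for $i\ge1$, by
$$
\xi_i\in[0,y_i/2]\ \text{ if }\lambda_i\ge0,\qquad
\xi_i\in[3y_i/2,2y_i]\ \text{ if }\lambda_i<0 .
$$
On this box $\sum\lambda_i\xi_i\le\sum\lambda_iy_i<0$, because $\lambda_0\le1$.
Also $\sum\xi_i\le2d+3$ there. Therefore
$V\ge e^{-2d-3}\,2^{-d}\,b\,y_1\cdots y_d\gtrsim b$. As $V$ is small, $b<1$, and
$$
\|q-u_0\|\le2\sum_{i\ge1}|\lambda_i|\le8db\lesssim V .
$$

So we may write $q=\alpha(u_0+te)$, where $e\perp u_0$ is a unit vector,
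$1/2\le\alpha\le1$, and $0\le t\lesssim V$. Let $X:=\ip{u_0}U$ and
$Y:=\ip eU$. Then
$$
|X+tY|\le|X|+tY\,{\rm sgn}\,X+2t|Y|\,{\bf 1}_{\{|X|\le t|Y|\}} .
$$
The first term has mean $1$. The second has mean $0$, because the vector
$\E(U\,{\rm sgn}\,X)$ is fixed by all symmetries of $T$ fixing $u_0$, and so is
parallel to $u_0$. The third has mean at most $Ct^2$, by the density bound in
(C). This proves \eqref{goal}.\qed

\begin{Lem}\label{corner}
If $K$ is in normal position, then $W\gtrsim\min\{\delta,1\}^{d-1}$.
\end{Lem}

\pf{Proof.} Consider the norm $N$ from the proof of Lemma~\ref{rough}, for the
body $T$. Its unit ball has volume $\binom{2d}d|T|\lesssim1$, and
$N\le1/(2\sqrt d)$ on the unit sphere. So the density of $\nu$ with respect to
the uniform probability measure is $\kappa_dN^{-d}/|\{N\le1\}|\gtrsim1$. By
$|\pi_{u^\perp}T|\le S(T)$ and Cauchy's surface area formula,
\begin{equation}\label{cauchy}
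W\gtrsim(S(T)-S(K))/S(T).
\end{equation}

Let $s:=\min\{\delta,1\}$, which we may assume positive. Let $z_j:=-du_j$ be
the vertices of $T$, with $\|z_0\|_K=1+\delta$, say. There is $q\in K^*$ with
$\ip q{z_0}=1+s$ and $\ip q{z_j}\le1+s$ for all $j$. For $j\ge1$ put
$m_j:=3-\ip q{z_j}\ge1$. Then $\sum m_j=3d+1+s\le4d$, so $\prod m_j\le4^d$.

The function $\ip q\cdot$ exceeds $1$ at $z_0$ and at the points
$z_0+(s/m_j)(z_j-z_0)$. So the simplex with these vertices misses $K$. Cutting
it off from $T$, we obtain a convex polytope containing $K$. For $j\ge1$ the
facet $T_j$ loses the area
$$
A_j=|T_j|\prod_{i\ge1,\ i\ne j}(s/m_i)\ \ge\ 4^{-d}s^{d-1}S(T)/(d+1).
$$
The new facet has area $\|\sum A_ju_j\|\le(\sum A_j^2)^{1/2}$. Hence
$$
S(T)-S(K)\ge\sum A_j-\Bigl(\sum A_j^2\Bigr)^{1/2}\ge(d-\sqrt d)\min_jA_j ,
$$
as the middle expression is increasing in each $A_j$. Now use
\eqref{cauchy}.\qed

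\pf{Proof of Theorem~\ref{main}.}
{\bf 1.} Let $\eps\le c^d$, with $c$ sufficiently small. By
Lemmas~\ref{position} and \ref{rough}, we may assume that $K$ is in normal
position and that $V$ is small. From \eqref{jensen} and Lemma~\ref{share},
$$
1+\eps\ge(1-V)^{d-1}(1-W)^{-d}\ge(1+C^dV^2)^{1-d}(1-W)^{-1}.
$$
Hence $W\le\eps+C^dV^2$. Lemma~\ref{share} also gives $V\le W+C^dV^2$. Since
$V$ is small, we obtain first $V\le2\eps$, and then
$$
V\le\eps+C^d\eps^2,\qquad W\le2\eps .
$$
This proves the estimate for ${\rm vr}(K,T)=1/(1-V)$. By Lemma~\ref{corner},
$$
\min\{\delta,1\}\le C^{d/(d-1)}\eps^{1/(d-1)}\le C^2\eps^{1/(d-1)}<1 .
$$
So $\delta_{BM}(K,T)\le1+C^2\eps^{1/(d-1)}$.

{\bf 2.} Let $\eps>c^d$. Then $\eps^{1/(d-1)}\ge c^2$. If a simplex of largest
volume in $K$ is dilated from its centroid in the ratio $d+2$, then it contains
$K$. So $\delta_{BM}(K,T)\le d+2\le1+2c^{-2}d\,\eps^{1/(d-1)}$.\qed

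\section{Proofs of the other stability theorems}

For $k<d-1$ the volumes of the projections are not linear in $S_K$, and we need
a different argument. To first order, the projections see only the
$(k-1)$-faces of $R$, while the volume sees the facets. We compare the two by
convexity.

In this section $d$ and $k$ are fixed, $K$ is in normal position, and
$0<\delta<1$. The letter $\gamma$ denotes positive constants depending only on
$d$. The notation $o(1)$ refers to $\delta\to0$, uniformly in $K$. On
$\partial R$ we put
$$
\varphi(x):=\|x\|_K-1\in[0,\delta].
$$
This function is convex on each facet, and $\varphi(u_i)=0$.

For a continuous convex function $f$ on $R_i$, let $M_j^i(f)$ be its mean value
over the union of the $j$-faces of $R_i$. We claim that
\begin{equation}\label{means}
M^i_{d-1}(f)\le\dots\le M^i_0(f),\qquad
M^i_{d-1}(f)\le\frac{d-1}d\,M^i_{d-2}(f)\ \text{ if }f(u_i)=0 .
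\end{equation}
Indeed, let $H$ be a $j$-face with centroid $g$, where $j\ge1$. A uniform point
of $H$ can be written as $g+r(y-g)$. Here $y$ is uniform on the relative
boundary of $H$, and $r\in[0,1]$ is independent of $y$, with density
$jr^{j-1}$. So the mean of $f$ over $H$ is at most
$(f(g)+j\,\E f(y))/(j+1)\le\E f(y)$. Averaging over $H$ gives \eqref{means}.

Let $\eta:=\sqrt\delta$ and $\sigma:=(d+1)\eta$. On $R_i$ we define the part of
$\varphi$ with small slope by
$$
f_i(x):=\max\{\ip qx-1:\ q\in K^*,\ \|q-u_i\|\le\sigma\}.
$$
It is convex, and $0\le f_i\le\varphi$, since $u_i\in K^*$. Let $A$ and $A'$ be
the arithmetic means over $i$ of $M^i_{k-1}(\varphi)$ and of $M^i_{k-1}(f_i)$,
respectively. Thus $A$ is the mean of $\varphi$ over the $(k-1)$-skeleton of
$R$.

\begin{Lem}\label{skeleton}
We have $A\ge\gamma\delta^k$, and $V\le(d-1)(A'+d\eta A)$.
\end{Lem}

\pf{Proof.} Let $z$ be a vertex with $\varphi(z)=\delta$, and let $G\ni z$ be a
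$(k-1)$-face. The gauge is $d$-Lipschitz, and $R$ has diameter at most $2d$. So
$\varphi\ge\delta/2$ on $z+(\delta/(4d^2))(G-z)$. This gives the first
inequality.

Next we show that $f_i=\varphi$ on $R_i':=u_i+(1-\eta)(R_i-u_i)$. Let
$x\in R_i'$, and let $q\in K^*$ satisfy $\ip qx=1+\varphi(x)$. Write
$q=\alpha u_i+q'$, with $q'\perp u_i$. The facet $R_i$ contains the
$(d-1)$-ball of radius $1$ about $u_i$, hence also that of radius $\eta$ about
$x$. As $\ip q\cdot\le1+\delta$ on $R$, we get $\|q'\|\le\delta/\eta=\eta$.
Further, $1\ge\alpha=\ip qx-\ip{q'}x\ge1-d\eta$. So $\|q-u_i\|\le\sigma$, and
$f_i(x)=\varphi(x)$.

A point of $R_i\setminus R_i'$ has the form $u_i+r(y-u_i)$, with $y$ on the
relative boundary and $r>1-\eta$. The value of $\varphi$ there is at most
$\varphi(y)$. Together with \eqref{means}, this yields
\begin{align*}
M^i_{d-1}(\varphi)&\le M^i_{d-1}(f_i)+(d-1)\eta\,M^i_{d-2}(\varphi)\\
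&\le\frac{d-1}d\,M^i_{k-1}(f_i)+(d-1)\eta\,M^i_{k-1}(\varphi).
\end{align*}
Finally, $V$ is the mean over $\partial R$ of
$1-(1+\varphi)^{-d}\le d\varphi$.\qed

\begin{Lem}\label{shadow}
We have $W\ge\gamma A$, and $W\ge k(A'-o(1)A)$.
\end{Lem}

\pf{Proof.} {\bf 1.} Almost every $F\in G(d,k)$ meets the span of any $d-k$ of
the $u_i$ only in $o$. Fix such an $F$. Let $n\in F$ be the outer normal of a
facet of $\pi_FR$, scaled so that $h_R(n)=1$. Let $G$ be the face of $R$ on
which $\ip n\cdot=1$, and $J(G):=\{i:G\subset R_i\}$. Since $R$ is simple,
$J(G)$ has $d-\dim G$ elements, and there is a unique representation
$$
n=\sum_{i\in J(G)}w_{G,i}\,u_i,\qquad w_{G,i}>0,\qquad\sum_iw_{G,i}=1 .
$$
By the choice of $F$ we have $\dim G\le k-1$. Hence $\dim G=k-1$, and $\pi_F$
maps $G$ bijectively onto the facet. Let $p_G$ be the volume of
${\rm conv}(\{o\}\cup\pi_FG)$, divided by $|\pi_FR|$. Sums over $G$ will be
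taken over the faces arising in this way, so $\sum p_G=1$. Let
$$
a_G:=\min_{z\in F^\perp,\ \|z\|=1}\ \max_{i\in J(G)}\ip{u_i}z .
$$
Then $a_G>0$. For otherwise $\sum w_{G,i}\ip{u_i}z=\ip nz=0$ would force the
minimizing $z$ to be parallel to $G$, whereas $\pi_F$ is injective on $G$. The
numbers $w_{G,i},p_G,a_G$ depend on $F$, but not on $K$.

{\bf 2.} For $y\in G$ let
$$
1+\psi(y):=\|\pi_Fy\|_{\pi_FK}=\min_{z\in F^\perp}\|y+z\|_K ,
$$
so that $0\le\psi\le\varphi\le\delta$. Let $z$ attain the minimum. From
$\|y+z\|_K\ge\|y+z\|_R\ge1+a_G\|z\|$ we get $\|z\|\le\psi(y)/a_G$. The Lipschitz
property gives $\varphi(y)\le\psi(y)+d\|z\|$. Therefore
\begin{equation}\label{psi1}
\psi(y)\ge\frac{a_G}{a_G+d}\,\varphi(y).
\end{equation}
For $i\in J(G)$ let $q_i$ attain the maximum defining $f_i(y)$. Then
$$
\psi(y)\ge\ip{q_i}{y+z}-1\ge f_i(y)+\ip{u_i}z-\sigma\|z\| .
$$
We average these inequalities with the weights $w_{G,i}$. The terms
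$\ip{u_i}z$ cancel, and we obtain
$(1+\sigma/a_G)\psi(y)\ge\sum w_{G,i}f_i(y)$. As $f_i\le\varphi$, this gives
\begin{equation}\label{psi2}
\psi(y)\ge\sum_{i\in J(G)}w_{G,i}\,f_i(y)
-\frac{\sigma}{a_G+\sigma}\,\varphi(y).
\end{equation}

{\bf 3.} Let ${\rm m}_G$ denote the mean value over $G$. Decomposing $\pi_FR$
into the cones over its facets,
$$
1-\frac{|\pi_FK|}{|\pi_FR|}=\sum_Gp_G\,{\rm m}_G\bigl(1-(1+\psi)^{-k}\bigr)
\ge\frac k{(1+\delta)^{k+1}}\sum_Gp_G\,{\rm m}_G(\psi).
$$
We integrate this with respect to $\nu$. The symmetry group of $R$ preserves
$\nu$. It acts transitively on the pairs $(G,i)$, where $G$ is a $(k-1)$-face of
$R_i$. So, after inserting \eqref{psi1} or \eqref{psi2} and integrating, all the
means ${\rm m}_G(\varphi)$ have the same coefficient, and so do all the means
${\rm m}_G(f_i)$. Thus $(1+\delta)^{k+1}W/k$ is at least each of
$$
A\int\sum_Gp_G\,\frac{a_G}{a_G+d}\,d\nu
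\qquad\text{and}\qquad
A'-A\int\sum_Gp_G\,\frac{\sigma}{a_G+\sigma}\,d\nu .
$$
The first integral is a positive constant. The second tends to $0$ with
$\sigma$, by dominated convergence. Since $A'\le A$, the lemma follows.\qed

\pf{Proof of Theorem~\ref{local}.}
We place $K$ as in Lemma~\ref{position}, and assume $K\ne R$. If $z$ is a vertex
with $\|z\|_K=1+\delta$, then $z+t(R-z)$ misses $K$ for $0<t<\delta/(2d^2)$.
Hence
$$
(\delta/(2d^2))^d\le V\le1-\delta_{BM}(K,R)^{-d}.
$$
So $\delta\to0$ as $\delta_{BM}(K,R)\to1$. By Lemmas~\ref{skeleton} and
\ref{shadow},
$$
W\ge\gamma\delta^k\qquad\text{and}\qquad kV\le(d-1+o(1))\,W .
$$
Now \eqref{jensen} gives
$$
\log\frac{I_k(K)}{I_k(R)}\ge dW-\frac{kV}{1-V}\ge(1-o(1))\,W .
$$
Both statements follow, because $\delta_{BM}(K,R)\le1+\delta$ and
${\rm vr}(K,R)=1/(1-V)$.\qed

\pf{Proof of Corollaries~\ref{cormakai} and \ref{corsym}.}
Take $k=1$ and $R=T$, or $k=d-1$ and $R=P$, respectively. By John's theorem we
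may assume $B\subset K\subset dB$. These bodies form a compact set, on which
$I_k$ is continuous. By \cite{LX}, or by \cite{LH} for $o$-symmetric bodies, the
minimum is attained only at affine images of $R$. Hence
$\delta_{BM}(K,R)\to1$ as $\eps\to0$, uniformly in $K$. So Theorem~\ref{local}
applies for $\eps$ below a threshold depending on $d$. For larger $\eps$ we use
$\delta_{BM}(K,R)\le d^2$.\qed

\end{document}
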